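# The projective Banach–Mazur distance: exact diameter in the plane and linear growth in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex cone determines its base only up to a projective transformation, which leads to a projective version of the Banach–Mazur distance between convex bodies. Lassak and Szarek have asked how large this distance can be in the plane and in higher dimensions, and whether the infimum defining it is attained. We prove that any two planar convex bodies have projective images at Banach–Mazur distance at most 2. The value 2 cannot be lowered exactly when one body is a triangle and the other is an ellipse. In dimension $n$, we prove that the largest projective distance lies between $n$ and $3.6n+4.6$, which determines its order of growth. The upper bound holds even if only one of the bodies is transformed. Finally, we show that the infimum need not be attained in any dimension $n\ge2$.

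## 1. Introduction

Convex cones are basic objects in conic optimization, in nonlinear Perron–Frobenius theory [14], and in the geometry of quantum states [1]. A cone is usually specified by a base, that is, by a convex body cut out of it by a hyperplane. Two bases of the same cone are projectively equivalent, but in general they are not affinely equivalent. For instance, every convex quadrilateral is a base of the cone over a square. A measure of the similarity of two cones should therefore be insensitive to projective transformations of their bases.

The standard measure of similarity for convex bodies, the Banach–Mazur distance, is only affinely invariant, and its largest value has been studied at length. In the plane, this value is at least $1+\sqrt5/2\approx2.118$, the distance between a triangle and a regular pentagon [6, 10]. It is at most $(19-\sqrt{73})/4\approx2.614$ [5]. In dimension $n$, John's theorem [9] gives the upper bound $n^2$. Rudelson [18] reduced this to $n^{4/3}$ times a power of $\log n$, and Bizeul and Klartag [4] reduced it to $n$ times a power of $\log n$; see also [3]. The bound $n$ holds when one of the bodies is centrally symmetric [8].

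Much less is known about the projective counterpart. Benzécri [2] studied the bodies that arise as limits of projective images of a given one, and his results are standard tools in Hilbert geometry [15]. Nikolov and Thomas [16] studied a projective squeezing function, which compares a convex domain with a ball. In their recent survey, Lassak and Szarek [12, Section 9.3] propose a projective Banach–Mazur distance. They ask whether its infimum is always attained (Problem 44), what its supremum is in the plane (Problem 45), and what happens in higher dimensions. To our knowledge, the best upper bounds available for this supremum have been the affine ones listed above.

### 1.1. Affine and projective distances

A convex body is a compact convex subset of $\mathbb R^n$ with non-empty interior. We assume $n\ge2$ throughout and write $B$ for the Euclidean unit ball.

The Banach–Mazur distance $d(C,D)$ is the least $\lambda\geq1$ for which there is an affine image $C'$ of $C$ such that $D$ contains $C'$ and is contained in a translate of $\lambda C'$. It is symmetric and continuous in the Hausdorff metric, and it equals 1 precisely for affinely equivalent bodies.

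A projective map
$$\pi(x)=\frac{Ax+b}{\langle c,x\rangle+\gamma},\qquad T_\pi=\begin{pmatrix}A&b\\ c^T&\gamma\end{pmatrix}\in \mathrm{GL}(n+1,\mathbb R),$$
is *admissible* for $C$ if its denominator is positive on $C$. In that case $\pi(C)$ is a convex body. We write $[C]$ for the set of all admissible images of $C$.

Projective maps may be allowed to act on both bodies or on one of them, which gives the two quantities
$$d_\pi(C,D)=\inf_{C'\in[C],\ D'\in[D]}d(C',D'),\qquad \delta_\pi(C,D)=\inf_{C'\in[C]}d(C',D).\tag{1.1}$$
Clearly $d_\pi\le\delta_\pi\le d$. Only $d_\pi$ is symmetric and depends on the two cones alone, so we take it as the projective distance when addressing the questions of [12]. We also keep track of $\delta_\pi$, to make clear which conclusions depend on this convention. We write
$$\rho_n=\sup\{d_\pi(C,D): C,D\subset\mathbb R^n \text{ convex bodies}\}.$$

We will use the following classical facts.

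- **(F1)** The ellipsoid of largest volume contained in a convex body, and the ellipsoid of smallest volume containing it, each touch its boundary in at least $n+1$ points [9].
- **(F2)** Every convex body has an affine image between $B$ and $nB$ [9]. Moreover, $d(C,B)=n$ if and only if $C$ is a simplex [13, 17].
- **(F3)** If $C$ is centrally symmetric, then $d(C,D)\le n$ for every $D$ [8].

Admissible images of simplices are simplices, and admissible images of ellipsoids are ellipsoids. Hence (F2) gives
$$d_\pi(\text{simplex},B)=n,\qquad\text{and so}\qquad \rho_n\ge n.\tag{1.2}$$

### 1.2. Paper organization and contributions

In Section 2, we translate the problem into the language of cones and review two of Benzécri's degenerations. They imply that neither infimum in (1.1) is attained in general (Proposition 2.3).

In Section 3, we solve the planar problem. We prove that $\rho_2=2$ and that a triangle and an ellipse form the only extremal pair (Theorem 3.4).

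In Section 4, we prove that $d_\pi\le\delta_\pi<3.6n+4.6$ in every dimension (Theorem 4.3). Thus the largest values of both distances grow linearly in $n$, with no logarithmic factor. We do not determine the exact value of $\rho_n$ for $n\geq3$, nor the exact planar supremum of $\delta_\pi$.

## 2. Cones and projective limits

The cone over a convex body $C\subset\mathbb R^n$ is
$$K_C=\{(tx,t):x\in C,\ t\ge0\}\subset\mathbb R^{n+1}.$$
We denote the last coordinate of $\mathbb R^{n+1}$ by $\psi$.

If $\pi$ is admissible for $C$, then $K_{\pi(C)}=T_\pi K_C$. Conversely, if $T$ is an invertible linear map and $\psi>0$ on $TK_C\setminus\{0\}$, then $T$ induces a projective map that is admissible for $C$. In particular, this holds whenever $TK_C\subset K_D$ for some convex body $D$. It also follows that $[C']=[C]$ for every $C'\in[C]$.

Let $\overline{[C]}$ denote the set of convex bodies that are Hausdorff limits of elements of $[C]$.

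**Lemma 2.1.** *If $C_*\in\overline{[C]}$, then $\overline{[C_*]}\subset\overline{[C]}$. Moreover, for every $D$,*
$$d_\pi(C,D)\le d_\pi(C_*,D)\qquad\text{and}\qquad \delta_\pi(C,D)\le\delta_\pi(C_*,D).$$

*Proof.* Let $C_j\in[C]$ converge to $C_*$. A map $\pi$ that is admissible for $C_*$ is admissible for $C_j$ when $j$ is large, and $\pi(C_j)\to\pi(C_*)$. Hence $[C_*]\subset\overline{[C]}$, which gives the first claim. The inequalities follow from the continuity of $d$. ∎

A *facet* of $C$ is an $(n-1)$-dimensional intersection of $C$ with a supporting hyperplane. We call a boundary point *elliptic* if, in suitable affine coordinates $(x',x_n)$ centered at that point, $C$ coincides near the origin with $\{x_n\ge f(x')\}$, where $f(x')=|x'|^2+o(|x'|^2)$.

The degenerations in the next lemma go back to Benzécri [2]. We include proofs for completeness.

**Lemma 2.2.** *Let $C\subset\mathbb R^n$ be a convex body.*

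1. *If $F$ is a facet of $C$ and $c\in C\setminus F$, then the pyramid $P=\operatorname{conv}(F\cup\{c\})$ belongs to $\overline{[C]}$.*
2. *If $C$ is a polytope, or if $n=2$ and $C$ is not strictly convex, then $\overline{[C]}$ contains a simplex.*
3. *If $C$ has an elliptic point, then $B\in\overline{[C]}$.*

*Proof.* 1. Let $V$ be the linear span of $F\times\{1\}$ and let $\hat c=(c,1)$. Define
$$T_j(w+s\hat c)=w+js\hat c,\qquad w\in V,\ s\in\mathbb R.$$
Since $T_jK_P=K_P$, we have $K_P\subset T_jK_C$.

Suppose that unit vectors $w_j+s_j\hat c\in T_jK_C$ converge along a subsequence to $w+s\hat c$. Then $s_j\geq0$ and $w_j+(s_j/j)\hat c\in K_C$. Hence $s\ge0$ and $w\in K_C\cap V$, so the limit lies in $K_P$.

Now $\psi>0$ on $K_P\setminus\{0\}$. By compactness, $\psi>0$ on $T_jK_C\setminus\{0\}$ for large $j$, and the corresponding images of $C$ converge to $P$.

2. In the planar case, $C$ has a facet and the pyramid in part 1 is a triangle. For polytopes, we iterate part 1 using Lemma 2.1. Suppose that $P$ is a $k$-fold pyramid over a polytope $G$, and let $G'$ be a facet of $G$. The $k$-fold pyramid over $G'$ is a facet of $P$, so a $(k+1)$-fold pyramid over $G'$ belongs to $\overline{[P]}$. After $n-1$ steps we reach a simplex.

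3. In the coordinates above, $C\subset\{x_n\ge0\}$ by convexity. Let $C_j$ be the image of $C$ under $(x',x_n)\mapsto(jx',j^2x_n)$, and let $Q=\{x_n\ge|x'|^2\}$. Every compact subset of $\operatorname{int}Q$ eventually lies in $C_j$, and every compact set disjoint from $Q$ is eventually disjoint from $C_j$.

The map
$$\pi(x)=\frac{(2x',\,x_n-1)}{x_n+1}$$
is admissible for each $C_j$. It maps $\{x_n>-1\}$ homeomorphically onto $\{y_n<1\}$, and it maps $Q$ onto $B$ with its north pole removed.

Fix $\varepsilon\in(0,1)$. For large $j$, the body $\pi(C_j)$ contains $(1-\varepsilon)B$ and misses the compact set
$$S=\Big\{y:|y|=1+\varepsilon,\ \ y_n\le\frac{1+\varepsilon}{1+2\varepsilon}\Big\}.$$
If it contained a point $y$ with $|y|\ge1+2\varepsilon$, then it would contain $(1+\varepsilon)y/|y|$, which lies in $S$ because $y_n<1$. Hence $(1-\varepsilon)B\subset\pi(C_j)\subset(1+2\varepsilon)B$. ∎

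These degenerations already answer the question of attainment.

**Proposition 2.3 (Attainment).** *Let $n\ge2$.*

1. *If $C$ is a cube and $D$ is a simplex, then $d_\pi(C,D)=\delta_\pi(C,D)=1$, and neither infimum in (1.1) is attained.*
2. *For all $C$ and $D$, there are $C_*\in\overline{[C]}$ and $D_*\in\overline{[D]}$ such that $d(C_*,D_*)=d_\pi(C,D)$.*
3. *The multiplicative triangle inequality fails for $d_\pi$.*

*Proof.* 1. Both values equal 1 by Lemmas 2.1 and 2.2. Admissible images of $C$ have $2^n$ vertices and those of $D$ have $n+1$ vertices, so they are never affinely equivalent.

2. Take a minimizing sequence of pairs and use (F2) to place all the bodies between $B$ and $nB$. The claim follows from Blaschke's selection theorem and the continuity of $d$.

3. Let $H$ be the intersection of a simplex with a ball that contains one of its facets in its interior but does not contain the opposite vertex. Then $H$ has a simplex as a facet, and it has an elliptic point. By Lemmas 2.1 and 2.2, $d_\pi(H,\text{simplex})=d_\pi(H,B)=1$. Now compare with (1.2). ∎

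## 3. The diameter in the plane

Throughout this section, $B$ is the unit disc and $\Delta$ is an equilateral triangle with vertices $v_1,v_2,v_3\in\partial B$. Thus $v_1+v_2+v_3=0$ and
$$2\Delta=\{x:\langle x,v_i\rangle\ge-1,\ i=1,2,3\}.$$
The sides of $2\Delta$ touch $B$ at the points $-v_i$. We will place one body between $\Delta$ and $B$, and the other between $B$ and $2\Delta$.

### 3.1. Mathematical preliminaries

We need the classical fact that a conic with three marked points has no projective invariants. Stating it for cones allows us to keep track of admissibility.

**Lemma 3.1.** *Let $E$ and $E'$ be filled ellipses. Let $u_1,u_2,u_3$ be distinct points of $\partial E$, and let $u_1',u_2',u_3'$ be distinct points of $\partial E'$. There is an invertible linear map $T$ with $TK_E=K_{E'}$ that sends each $(u_i,1)$ to a positive multiple of $(u_i',1)$.*

*Proof.* The cone $K_E$ is one nappe of $\{q\ge0\}$, where $q$ is a quadratic form of signature $(1,2)$. The vectors $x_i=(u_i,1)$ form a basis and satisfy $q(x_i)=0$. Since midpoints of chords are interior to $E$, the numbers $q_{ij}=q(x_i+x_j)$ are positive for $i\neq j$.

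Replace each $x_i$ by $\sqrt{q_{jk}/(q_{ij}q_{ik})}\,x_i$, where $\{i,j,k\}=\{1,2,3\}$. In the new basis,
$$q=\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3,$$
and $K_E$ is the nappe containing the basis vectors. Do the same for $E'$, and let $T$ map the first basis to the second. ∎

**Lemma 3.2 (Two normal positions).** *Every planar convex body $C$ has admissible images $C'$ and $C''$ such that*
$$\Delta\subset C'\subset B\subset C''\subset2\Delta.$$

*Proof.* By (F1), there is an ellipse $E\supset C$ whose boundary contains three distinct points $u_1,u_2,u_3$ of $C$. Apply Lemma 3.1 with $E'=B$ and $u_i'=v_i$. Since $TK_C\subset K_B$, the induced map is admissible for $C$. The image $C'$ lies in $B$ and contains the points $v_i$, so it contains $\Delta$.

By (F1) again, there is an ellipse $E\subset C$ whose boundary contains three distinct points $w_1,w_2,w_3$ of $\partial C$. Apply Lemma 3.1 to this ellipse, sending $E$ to $B$ and $w_i$ to $-v_i$.

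A supporting line of $C$ at $w_i$ gives a non-zero linear functional $\ell_i$ that is non-negative on $K_C$ and vanishes at $(w_i,1)$. Then $\ell_i\circ T^{-1}$ is non-negative on $K_B$ and vanishes at $(-v_i,1)$. As $B$ has only one supporting line at $-v_i$, this functional is a positive multiple of $(x,t)\mapsto t+\langle x,v_i\rangle$. Therefore
$$K_B\subset TK_C\subset\{(x,t):t+\langle x,v_i\rangle\ge0,\ i=1,2,3\}=K_{2\Delta}.$$
The induced map is thus admissible for $C$, and the image $C''$ has the required properties. ∎

Lemma 3.2 shows that every planar body is within projective distance 2 of a triangle. A careful choice of contact points gives a strict inequality for all bodies except ellipses.

**Lemma 3.3.** *If the planar convex body $C$ is not an ellipse, then $d_\pi(C,\Delta)<2$.*

*Proof.* Let $E\supset C$ be as in the first part of the preceding proof, and let $Z=C\cap\partial E$. This closed set has at least three points, and it is not all of $\partial E$ because $C\ne E$. Let $u_2,u_3\in Z$ be the endpoints of a component of $\partial E\setminus Z$, and let $u_1$ be a third point of $Z$.

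Construct $C'$ from these three points, so that $\Delta\subset C'\subset B$. The chosen component is mapped to the open arc of $\partial B$ between $v_2$ and $v_3$ that avoids $v_1$. This arc contains $-v_1$, so $-v_1\notin C'$.

Since $-v_1$ is the only point of $B$ at which $\langle x,v_1\rangle=-1$, there is $\varepsilon>0$ such that
$$C'\subset\{x:\langle x,v_1\rangle\ge-1+\varepsilon,\ \ \langle x,v_2\rangle\ge-1,\ \ \langle x,v_3\rangle\ge-1\}.$$
Because $v_1+v_2+v_3=0$, the right-hand side is a translate of $(2-2\varepsilon/3)\Delta$. Hence $d(\Delta,C')<2$. ∎

### 3.2. The exact value and the extremal pairs

We can now prove the main planar result.

**Theorem 3.4 (Planar diameter).** *For all planar convex bodies $C$ and $D$,*
$$d_\pi(C,D)\le2.$$
*Equality holds if and only if one of the bodies is a triangle and the other is an ellipse. In particular, $\rho_2=2$.*

*Proof.* Apply Lemma 3.2 to both bodies, using the inner position for $C$ and the outer position for $D$. We obtain $C'\in[C]$ and $D''\in[D]$ with
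$$C'\subset B\subset D''\subset2\Delta\subset2C'.\tag{3.1}$$
Thus $d(C',D'')\le2$. Equality for a triangle and an ellipse is (1.2).

Now suppose that $d_\pi(C,D)=2$. We first show that $C$ and $D$ cannot both be strictly convex. If they were, then so would be $C'$ and $D''$. Each side of $2\Delta$ would then meet $D''$ only at its midpoint $-v_i$. With $\{i,j,k\}=\{1,2,3\}$, we have
$$-v_i=2\cdot\frac{v_j+v_k}{2},$$
and $(v_j+v_k)/2$ is interior to $C'$ by strict convexity. All other points of $D''$ lie in $\operatorname{int}(2\Delta)\subset\operatorname{int}(2C')$. Hence $D''\subset\operatorname{int}(2C')$. By compactness, $C'\subset D''\subset\lambda C'$ for some $\lambda<2$, which is a contradiction.

By symmetry, we may therefore assume that $C$ is not strictly convex. Lemmas 2.1 and 2.2 give
$$2=d_\pi(C,D)\le d_\pi(\Delta,D),$$
so $D$ is an ellipse by Lemma 3.3. Then $d(C,B)\ge d_\pi(C,D)=2$, and $C$ is a triangle by (F2). ∎

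**Remark 3.5.** The theorem needs the freedom to move both bodies. Admissible images of a triangle are triangles, so $\delta_\pi(\Delta,D)=d(\Delta,D)$. This equals $1+\sqrt5/2>2$ when $D$ is a regular pentagon [6, 10]. The planar supremum of $\delta_\pi$ is thus tied to the affine problem of approximation by triangles, which we do not address.

## 4. The diameter in higher dimensions

The argument of Section 3 is special to the plane, since $n+1$ points on an ellipsoid have projective invariants when $n\ge3$. In higher dimensions we dispense with the intermediate ellipsoid. We instead maximize a determinant over the linear maps that send one cone into the other.

### 4.1. Positive maps of maximal determinant

Fix convex bodies $C,D\subset\mathbb R^n$ and a point $p\in\operatorname{int}C$. Set $N=n+1$ and $e=(p,1)$, and consider
$$\mathcal T=\{T:\mathbb R^N\to\mathbb R^N\text{ linear}\ :\ TK_C\subset K_D,\ \ \psi(Te)=1\}.$$
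For a vector $z$ and a linear functional $\eta$, we write $z\otimes\eta$ for the map $x\mapsto\eta(x)z$. We write $K_C^*$ for the cone of linear functionals that are non-negative on $K_C$.

**Lemma 4.1.** *The set $\mathcal T$ is compact and contains an invertible map.*

*Proof.* The set is clearly closed. As $e$ is interior to $K_C$, there is $r>0$ such that $e\pm x\in K_C$ whenever $|x|\le r$. For $T\in\mathcal T$, the two vectors $T(e\pm x)$ lie in $K_D$ and their last coordinates add up to 2. They therefore lie in the bounded set $K_D\cap\{\psi\le2\}$. Hence
$$Tx=\tfrac12\big(T(e+x)-T(e-x)\big)$$
is bounded uniformly in $T$ and in $|x|\leq r$.

An invertible affine map that shrinks $C$ into $D$ induces an invertible element of $\mathcal T$. ∎

Let $T$ maximize $|\det T|$ over $\mathcal T$. It is essential that the maximum is taken over maps of both orientations. The next lemma controls the two extreme values of the ratio $\eta(T^{-1}z)/(\eta(e)\psi(z))$.

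**Lemma 4.2 (Extreme ratios).** *Let $L=\frac{18}{5}N$. Suppose that $z\in K_D$ and $\eta\in K_C^*$ satisfy $\psi(z)=\eta(e)=1$. Then*
$$-L_0\le\eta(T^{-1}z)\le N,\qquad\text{where}\qquad L_0=\frac{4}{5}\big(1+\exp(5/4)\big)N<L.$$

*Proof.* For $t>0$, define
$$T_t=\frac{T+t\,z\otimes\eta}{1+t}.$$
This map sends $K_C$ into $K_D$ and satisfies $\psi(T_te)=1$, so it belongs to $\mathcal T$. Writing $a=\eta(T^{-1}z)$, the determinant formula for a rank-one update gives
$$\det T_t=\frac{1+ta}{(1+t)^N}\det T.$$
By maximality,
$$|1+ta|\le(1+t)^N\qquad\text{for all }t>0.\tag{4.1}$$

Letting $t\to0$ in (4.1) yields $a\le N$. For the lower bound, (4.1) gives $1+ta\ge-(1+t)^N$. Taking $t=5/(4N)$, we obtain
$$-a\le\frac{1+(1+t)^N}{t}\le\frac45\big(1+\exp(5/4)\big)N=L_0.$$
Finally, $L_0<L$ because $\exp(5/4)<7/2$. ∎

### 4.2. The linear bound

We are now ready for the main result in general dimension.

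**Theorem 4.3 (Linear diameter).** *Let $C,D\subset\mathbb R^n$ be convex bodies and let $p\in\operatorname{int}C$. There are a projective map $\pi$ admissible for $C$ and a number $\lambda<3.6n+4.6$ such that $C'=\pi(C)$ and $p'=\pi(p)$ satisfy*
$$C'\subset D\subset p'+\lambda(C'-p')\qquad\text{and}\qquad D\subset p'-n(C'-p').\tag{4.2}$$
*Consequently,*
$$n\le\rho_n\le\sup_{C,D}\delta_\pi(C,D)<3.6n+4.6.$$

*Proof.* Let $T$ be the maximizer above. It is invertible by Lemma 4.1 and maps $K_C$ into $K_D$. It therefore induces an admissible map $\pi$ with
$$C'\subset D,\qquad K_{C'}=TK_C,\qquad Te=(p',1).$$

Let $y\in D$ and $z=(y,1)$. Every non-zero $\eta\in K_C^*$ is positive at $e$, so Lemma 4.2 and homogeneity give
$$\eta(T^{-1}z+L_0e)\ge0\qquad\text{and}\qquad\eta(Ne-T^{-1}z)\ge0\qquad\text{for all }\eta\in K_C^*.$$
By the separation theorem, the vectors $T^{-1}z+L_0e$ and $Ne-T^{-1}z$ belong to $K_C$. Applying $T$ and dividing by the last coordinate, we find that
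$$\frac{y+L_0p'}{1+L_0}\in C'\qquad\text{and}\qquad\frac{Np'-y}{n}\in C'.$$
These are the inclusions (4.2) with $\lambda=1+L_0<1+L=3.6n+4.6$. This value of $\lambda$ depends only on $n$, which gives the upper bound on the supremum. The lower bound is (1.2). ∎

**Remark 4.4.** The inclusion with ratio $-n$ comes from the first variation at $t=0$. It is a projective form of the maximal volume theorem of Giannopoulos, Perissinaki, and Tsolomitis [7] and of Gordon, Litvak, Meyer, and Pajor [8].

The inclusion with positive ratio uses a finite step, along which the determinant may pass through zero and change sign. A sign change of this kind also underlies the classical estimate for simplices of maximal volume [11], recalled in the proof below. For general bodies, the step is available because adding $t\,z\otimes\eta$ preserves the inclusion of cones. It does not preserve the class of affine maps, which is why the conclusion of Theorem 4.3 is projective.

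For many bodies, the leading constant can be lowered to its optimal value of 1.

**Corollary 4.5.** *Let $C,D\subset\mathbb R^n$ be convex bodies.*

1. *If $\overline{[C]}$ contains a centrally symmetric body, then $d_\pi(C,D)\le\delta_\pi(C,D)\le n$. In particular, this holds if $C$ has an elliptic point.*
2. *If $C$ is a polytope, then $d_\pi(C,D)\le\delta_\pi(C,D)\le n+2$.*

*Proof.* 1. This follows from Lemmas 2.1 and 2.2 together with (F3).

2. By the same lemmas, it suffices to treat the case where $C$ is a simplex. Following [11], choose a simplex of maximal volume in $D$. Replacing its $i$th vertex by a point $y\in D$ multiplies the volume by $|\xi_i(y)|$, where $\xi_i$ is the $i$th barycentric coordinate. Hence $\xi_i\ge-1$ on $D$ for every $i$. These $n+1$ inequalities define a homothet of the simplex with ratio $n+2$. ∎

## 5. Conclusions

We have determined the projective Banach–Mazur diameter of the planar convex bodies. It equals 2, which is strictly smaller than the affine diameter, and it is realized only by a triangle and an ellipse. In every dimension, we have shown that the diameter lies between $n$ and $3.6n+4.6$, whether projective maps act on both bodies or on just one. We have also seen that the defining infimum need not be attained, although it is always realized by a pair of projective limits.

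The exact value of $\rho_n$ for $n\ge3$ remains open, and we know of no pair with $d_\pi>n$. By Corollary 4.5, a pair with $d_\pi>n+2$ would have to consist of two bodies that are not polytopes and have no elliptic boundary points. It is natural to ask whether $\rho_n=n$ in every dimension.
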